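\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the structure theorem for\\ Gorenstein algebras of odd codimension}
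\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Stenger characterizes Gorenstein algebras of odd codimension by a self-dual minimal free resolution whose middle matrix is symmetric or skew-symmetric. Her proof, like that of Buchsbaum and Eisenbud for ideals, rests on a commutative multiplication on the resolution. We give a proof that needs no multiplication on the resolution. It consists of one matrix recursion along a regular sequence and works in every characteristic.
\end{abstract}

\section{Introduction}

The duality of a Gorenstein ring is visible in its minimal free resolution. The basic instance is the theorem of Buchsbaum and Eisenbud (\cite{BE}) that a Gorenstein ideal of codimension 3 is presented by an alternating matrix. For finite algebras in place of quotient rings, symmetric resolutions were obtained in codimension 1 by Catanese (\cite{Ca}), Grassi (\cite{Gr}) and Kleiman--Ulrich (\cite{KU}), and in codimension 2 by Grassi and B\"ohning (\cite{Gr}, \cite{Bo}). Stenger (\cite{St}) settled all odd codimensions.

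It is easy to see that the resolution is isomorphic to its dual. The difficulty is to choose the isomorphism so that it equals its own transpose up to sign. Following \cite{BE}, Stenger forms the symmetric square of the resolution, uses it to construct a unital graded-commutative product, and derives the isomorphism from this product. Two other methods are available under extra hypotheses. One can average an isomorphism with its transpose, after comparing the maps that they induce on homology (\cite{Bo}, Theorem 2.4); this needs $2$ to be a unit. For graded modules of finite length, Kunte builds a symmetric resolution from a Koszul complex and then minimizes it, in characteristic different from $2$ (\cite{Ku}, Theorems 1.2 and 1.3).

In this article we compute the isomorphism directly. Let $d$ be the differential of the resolution, written as one square matrix. We start from a symmetric matrix defined modulo a regular sequence and remove the members $x_j$ of the sequence one at a time. At each step we lift the current matrix to a matrix $A$ and replace it by
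\[ (d^\ast A\pm Ad)/x_j . \]
The numerator has the form $X\pm X^\ast$, so the symmetry is automatic. The compatibility with $d$ follows from $d^2=0$. No tensor or symmetric square of a complex, no product on the resolution and no division by $2$ occurs.

The starting matrix is the one used in codimension 1 by Kleiman and Ulrich (\cite{KU}, (2.1)--(2.3)), who also lift it to a symmetric matrix. They credit Catanese for the inspiration and Grassi for an independent proof. This is the closest earlier argument. A regular sequence also serves in \cite{Gr} to determine the sign of the duality in codimension 2 (see the account in \cite{Bo}, Section 2). To our knowledge, the recursion that carries the symmetry through an arbitrary number of steps is new.

All rings are commutative and Noetherian, with $1\neq0$. A star denotes the dual of a free module or the transpose of a matrix.

\begin{definition}
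A square matrix $B$ is \emph{alternating} if $B^\ast=-B$ and its diagonal is zero.
\end{definition}

\begin{definition}
Let $(S,\m)$ be a regular local ring and $\varphi\colon S\to R$ a finite ring homomorphism. Put $c=\dim S-\dim_SR$ and $\grade R=\min\{i\mid\Ext^i_S(R,S)\neq0\}$. One says that $R$ is \emph{perfect} if $\pd_SR=\grade R$. It is a \emph{Gorenstein algebra of codimension $c$} if, in addition, there is an $R$-linear isomorphism $R\cong\Ext_S^c(R,S)$. Here $R$ acts on $\Ext$ through the first argument.
\end{definition}

We write $I=\ann_SR$. Since $S$ is Cohen--Macaulay, $\grade R=\height I=c$, and $I$ contains a regular sequence of length $c$ (\cite{BH}, Theorem 1.2.5 and Corollary 2.1.4). We shall prove the following.

\begin{theorem}[\cite{St}, Theorem 1.5]\label{thm_main}
Let $S$ be a regular local ring and $\varphi\colon S\to R$ a finite ring homomorphism with $c=\dim S-\dim_SR=2m+1$, where $m\geq0$. Suppose that
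\[ (\diamondsuit)\qquad (S/I)_\p\to R_\p\ \text{ is bijective for every minimal prime $\p$ of $I$.} \]
Then $R$ is a Gorenstein algebra of codimension $c$ if and only if it has a minimal $S$-free resolution
\begin{equation}\label{eq_res}
0\leftarrow R\xleftarrow{d_0}F_0\xleftarrow{d_1}\cdots\xleftarrow{d_m}F_m\xleftarrow{\ \theta\ }F_m^\ast\xleftarrow{d_m^\ast}\cdots\xleftarrow{d_1^\ast}F_0^\ast\leftarrow0
\end{equation}
in which $\theta^\ast=(-1)^m\theta$, $F_0=S\oplus F_0'$ with $F_0'$ free, and $d_0=(\varphi\mid d_0')$.
\end{theorem}

\begin{remark}
Our construction of \eqref{eq_res} does not use $(\diamondsuit)$. For odd $m$ it gives an alternating $\theta$, which in characteristic $2$ is stronger than $\theta^\ast=-\theta$. See Remarks \ref{rem_alt} and \ref{rem_general}.
\end{remark}

We first dispose of the easy implication. The argument for it is Stenger's, in condensed form.

\begin{proof}[Proof of Theorem \ref{thm_main}, ``if'']
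The resolution \eqref{eq_res} has length $c=\grade R$, so $R$ is perfect. Its last map is $d_1^\ast$, where for $m=0$ we put $d_1=\theta=\theta^\ast$. Hence $E=\Ext_S^c(R,S)$ equals $\coker d_1$, and there is an $S$-linear isomorphism $u\colon R\to E$.

The $S$-linear map $\alpha(r)=u(r)-ru(1)$ vanishes on $\varphi(S)$. By $(\diamondsuit)$, $(\im\alpha)_\p=0$ for every minimal prime $\p$ of $I$. Suppose that $\alpha\neq0$, and let $\p$ be an associated prime of $\im\alpha$. Then $\p$ is associated to $E\cong R$, so $\p\supseteq I$, and the Auslander--Buchsbaum formula gives $\height\p=\pd_{S_\p}R_\p\leq c$. Thus $\p$ is a minimal prime of $I$, a contradiction. Therefore $\alpha=0$, and $u$ is $R$-linear.
\end{proof}

\section{Bilinear Forms on the Minimal Free Resolution}\label{sec_forms}

Let $R$ be a Gorenstein algebra of codimension $c$. By Nakayama's lemma $1\notin\m R$, so $1$ is part of a minimal system of generators of $R$. We may therefore fix a minimal free resolution
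\[ 0\leftarrow R\xleftarrow{d_0}F_0\xleftarrow{d_1}F_1\leftarrow\cdots\xleftarrow{d_c}F_c\leftarrow0 \]
with $F_0=S\oplus F_0'$ and $d_0=(\varphi\mid d_0')$. Choose a basis of each $F_i$. The differential of $\F=\bigoplus F_i$ is then a square matrix $d$ with $d^2=0$ and $d(F_0)=0$.

A matrix $B$ of the same size has \emph{level $j$} if its nonzero entries lie in the blocks $F_i\to F_{j-i}^\ast$. In that case $B^\ast$ has level $j$, while $d^\ast B$ and $Bd$ have level $j+1$.

Choose a regular sequence $x_c,\dots,x_1$ in $I$. For $0\leq j\leq c$ put
\[ T_j=S/(x_{j+1},\dots,x_c),\qquad E_j=\Ext_S^j(R,T_j)=H^j(\F^\ast\otimes T_j,\,d^\ast). \]
Thus $T_c=S$, the element $x_j$ is a nonzerodivisor on $T_j$, and $T_j/(x_j)=T_{j-1}$. We write $[z]\in E_j$ for the class of a cocycle $z$. Finally, let $\eps_j=(-1)^{\lfloor j/2\rfloor}$, so that $\eps_j\eps_{j-1}=(-1)^{j-1}$.

\begin{proposition}\label{prop_forms}
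For each $j=0,\dots,c$ there is a matrix $B_j$ of level $j$ over $T_j$ such that:
\begin{enumerate}
\item[(i)] $B_j$ is symmetric if $\eps_j=1$, and alternating if $\eps_j=-1$;
\item[(ii)] $d^\ast B_j+(-1)^jB_jd=0$;
\item[(iii)] there is an isomorphism $u_j\colon R\to E_j$ with $u_j(d_0e)=[B_je]$ for all $e\in F_0$.
\end{enumerate}
\end{proposition}

In (iii), $B_je$ is a cocycle by (ii), since $de=0$. For the proof we recall the classical lemma of Rees (cf.\ \cite{BH}, Lemma 1.2.4).

\begin{lemma}\label{lem_rees}
For $1\leq j\leq c$ there is an $R$-linear isomorphism
\[ \delta_j\colon E_{j-1}\to E_j,\qquad [z]\mapsto[\,d^\ast\tilde z/x_j\,], \]
where $\tilde z\in F_{j-1}^\ast\otimes T_j$ is any lift of $z$.
\end{lemma}

\begin{proof}
The formula describes the connecting homomorphism of $0\to T_j\xrightarrow{x_j}T_j\to T_{j-1}\to0$, which is $R$-linear by naturality. As $x_jR=0$, the long exact sequence breaks up into
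\[ 0\to\Ext_S^{i-1}(R,T_j)\to\Ext_S^{i-1}(R,T_{j-1})\to\Ext_S^i(R,T_j)\to0 . \]
Induction on $j$ shows that $\Ext_S^i(R,T_j)=0$ for $i<j$. Now take $i=j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_forms}]
The Gorenstein property and Lemma \ref{lem_rees} give an $R$-linear isomorphism $u_0\colon R\to E_0=\Hom_S(R,T_0)$. With $\lambda=u_0(1)$ we have $u_0(r)(r')=\lambda(rr')$. Let $B_0$ be the matrix of the symmetric form
\[ F_0\times F_0\to T_0,\qquad (e,e')\mapsto\lambda(d_0e\cdot d_0e'), \]
extended by zeros. Then (i) and (iii) hold, and $B_0d=0=d^\ast B_0$ because $d_0d_1=0$.

Suppose that $B_{j-1}$ has been constructed. Lift it to a matrix $A$ of level $j-1$ over $T_j$ which is again symmetric or alternating, respectively. To do so, lift the entries on and above the diagonal, zeros to zeros, and fill in the rest by $A^\ast=\eps_{j-1}A$. By (ii) for $B_{j-1}$, there is a matrix $B_j$ of level $j$ over $T_j$ with
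\begin{equation}\label{eq_step}
x_jB_j=d^\ast A+(-1)^{j-1}Ad .
\end{equation}
We check the three properties, using that $x_j$ can be cancelled in $T_j$.

(i) Put $X=d^\ast A$. Then $X^\ast=\eps_{j-1}Ad$, so $x_jB_j=X+\eps_jX^\ast$. This matrix is symmetric for $\eps_j=1$ and alternating for $\eps_j=-1$.

(ii) Since $d^2=0$, we have $x_jB_jd=d^\ast Ad$ and $x_jd^\ast B_j=(-1)^{j-1}d^\ast Ad$.

(iii) For $e\in F_0$ we have $de=0$, so $B_je=d^\ast(Ae)/x_j$. As $Ae$ lifts $B_{j-1}e$, this says that $[B_je]=\delta_j[B_{j-1}e]$. Take $u_j=\delta_j\circ u_{j-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, ``only if'']
Let $c=2m+1$. The matrix $B=B_c$ has entries in $S$ and satisfies
\[ B^\ast=(-1)^mB,\qquad Bd=d^\ast B . \]
So its blocks $F_i\to F_{c-i}^\ast$ form a chain map from $\F$ to the dual complex, which is a minimal free resolution of $E_c$ because $\grade R=c$. This chain map lifts the isomorphism $u_c$. By minimality, its blocks reduce modulo $\m$ to the isomorphisms $\Tor_i^S(u_c,S/\m)$. Hence $B$ is invertible.

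For $0\leq i\leq m$, use $B$ to identify $F_{c-i}$ with $F_i^\ast$. As $BdB^{-1}=d^\ast$, the resolution $\F$ takes the form \eqref{eq_res}, where $\theta\colon F_m^\ast\to F_m$ is a diagonal block of $dB^{-1}$. Finally,
\[ (dB^{-1})^\ast=(-1)^mB^{-1}d^\ast=(-1)^m\,dB^{-1}, \]
and so $\theta^\ast=(-1)^m\theta$.
\end{proof}

\begin{remark}\label{rem_alt}
Let $m$ be odd. The matrix $A$ in the last step of the recursion is alternating, and $x_cBd=d^\ast Ad$. Hence $Bd$ is alternating, and so is $dB^{-1}=-(B^{-1})^\ast(Bd)B^{-1}$. Thus $\theta$ has zero diagonal in every characteristic.
\end{remark}

\begin{remark}\label{rem_general}
Sections \ref{sec_forms} and \ref{sec_proof} use neither $(\diamondsuit)$ nor the regularity of $S$. They apply over any Noetherian local ring $S$ to a finite perfect algebra $R$ of grade $c=2m+1$ with $R\cong\Ext_S^c(R,S)$ as $R$-modules.
\end{remark}

\section{The graded case}

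The same recursion proves the graded version (\cite{St}, Theorem 4.2). As in the local case and in \cite{Bo}, Definition 2.3, we count perfection as part of the Gorenstein condition.

\begin{theorem}
Let $S$ be a positively graded polynomial ring over a field. Let $\varphi\colon S\to R$ be a finite homogeneous ring homomorphism of codimension $c=2m+1$ satisfying $(\diamondsuit)$, and let $t\in\mathbb Z$. The following are equivalent:
\begin{itemize}
\item $R$ is perfect, and $R\cong\Ext_S^c(R,S(t))$ as graded $R$-modules;
\item $R$ has a minimal graded free resolution as in Theorem \ref{thm_main}, with $F_i^\ast(t)$ in place of $F_i^\ast$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume the first condition. Choose the bases, the $x_j$ and all lifts homogeneous, and put $t_j=t+\sum_{i>j}\deg x_i$. The maps in
\[ 0\to T_j(t_j)\xrightarrow{x_j}T_j(t_{j-1})\to T_{j-1}(t_{j-1})\to0 \]
have degree zero. With $E_j=\Ext_S^j(R,T_j(t_j))$, so do $\delta_j$, $u_j$ and $B_j\colon\F\to\F^\ast\otimes T_j(t_j)$. Since $t_c=t$, Section \ref{sec_proof} gives the required resolution.

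Conversely, such a resolution shows that $R$ is perfect and yields an $S$-linear isomorphism $R\to\Ext_S^c(R,S(t))$ of degree zero. It is $R$-linear by the argument in Section 1.
\end{proof}

\section{Examples}

We illustrate the recursion \eqref{eq_step} for $c=1$ and $c=3$.

\begin{example}
Let $k$ be a field, $S=k[[a,b]]$ and $R=k[[\tau]]$, with $a\mapsto\tau^2$ and $b\mapsto\tau^3$. Take $x_1=b^2-a^3$, so that $T_0=k[[\tau^2,\tau^3]]$, and take $\lambda(r)=\tau^2r$. For the generators $1,\tau$, a presentation matrix and a lift of the nonzero block of $B_0$ are
\[ d_1=\begin{pmatrix}b&a^2\\-a&-b\end{pmatrix},\qquad A=\begin{pmatrix}a&b\\b&a^2\end{pmatrix}. \]
We obtain
\[ B|_{F_1}=\frac{Ad_1}{x_1}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\theta=d_1(B|_{F_1})^{-1}=\begin{pmatrix}-a^2&b\\b&-a\end{pmatrix}. \]
\end{example}

\begin{example}
Let $R=S/(x_1,x_2,x_3)$ be a complete intersection of codimension 3, and let $\F$ be the Koszul complex with its usual basis $1,e_i,e_{ij},e_{123}$. Take $\lambda$ to be the identity and write $B_j(v,w)=(B_jv)(w)$. With the obvious lifts, the nonzero entries are, up to transposition,
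\begin{gather*}
B_0(1,1)=1,\qquad B_1(e_1,1)=1,\qquad B_2(e_{12},1)=B_2(e_1,e_2)=1,\\
B_3(e_{123},1)=B_3(e_{23},e_1)=-B_3(e_{13},e_2)=B_3(e_{12},e_3)=1 .
\end{gather*}
Here $B_0,B_1$ are symmetric and $B_2,B_3$ are alternating. The resulting middle map is
\[ \theta=\begin{pmatrix}0&x_3&-x_2\\-x_3&0&x_1\\x_2&-x_1&0\end{pmatrix}. \]
\end{example}

\end{document}
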